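\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{center}
{\Large\bf Parallel Gaussian Networks with a State-Cognitive Helper:\\[3pt] Capacity from Volumes of Balls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Parallel Gaussian channels are considered in which strong additive states are known only to a helper, who may also have a message of its own. Duan, Liang, Khisti and Shamai determined all or part of the boundary of the capacity region for three such models. A short, self-contained proof of their main result is given. The helper moves the state toward a nearby point of a uniformly random set. The receiver lists the points of this set that lie near its output. At blocklength $n$ the list has expected size at most $n^2+n+1$, so trying all of its points costs no rate. The analysis uses volumes of balls and Pythagoras' theorem, and needs no typical sequences, single-letter coding theorem or lattices. The converse replaces the network by independent Gaussian links. The argument is presented for the basic model (model I), and is then applied to a dedicated helper with one state-free receiver (model II) and to any number of independent states (model III).
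\end{abstract}

\section{Introduction}\label{sec:intro}

Interference that is known noncausally to a transmitter can be handled by Gel'fand--Pinsker coding \cite{GP}, and on the Gaussian channel it costs no rate \cite{Costa}. The situation changes when one terminal knows the interference and another knows the message. This separation has been examined for a single link with a helper in \cite{MK,Sun}, for the multiple access channel in \cite{KL,PZEK,Yang}, and for parallel channels in \cite{DLKS,Dikshtein}.

In this paper, we revisit the parallel networks of Duan, Liang, Khisti and Shamai \cite{DLKS}. In their basic model, a helper of power $P_0$ sends its own message at rate $R_0$ and assists a transmitter of power $P_1$ and rate $R_1$. The noise has unit power and the state power tends to infinity. Their main result is that for $P_1\geqslant P_0+1$ the capacity region is the triangle
\[
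R_0+R_1\leqslant \tfrac12\log(1+P_0),
\]
and that for smaller $P_1$ certain explicit segments lie on its boundary \cite[Theorems 1--3]{DLKS}.

We know of two routes to achievability. The route of \cite{DLKS}, also taken in \cite{Sun,Dikshtein}, begins with a coding theorem for discrete memoryless channels, proved by joint typicality. That theorem must be carried over to real alphabets with power constraints, evaluated for a Gaussian auxiliary variable, and optimized. The other route uses lattices. Philosof, Zamir, Erez and Khisti \cite{PZEK} found in this way the strong-interference capacity of a single assisted link when $|P_0-P_1|\geqslant1$, and time sharing then gives the triangle. (The case $P_0\geqslant P_1+1$ was also settled by Mallik and Koetter \cite{MK}.) This route needs good high-dimensional lattices, whose existence is a theorem in its own right; see \cite{OE}.

Our proof replaces both tools by one count. Scatter points uniformly in a large region of $\mathbb{R}^n$, so that a ball of radius $r\sqrt n$ holds $n$ of them on average. Measure lengths in units of $\sqrt n$, and take $r=\sqrt{P_0}+1/\sqrt{P_0}$. The helper finds a point $U$ at distance about $r$ from the state and moves the state straight toward $U$, leaving a distance $1/\sqrt{P_0}$. A codeword of power $P_0+1$ and the noise then act at right angles to this residual. Since
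\begin{equation}\label{eq:identity}
(P_0+1)+1+\frac1{P_0}=\Big(\sqrt{P_0}+\frac1{\sqrt{P_0}}\Big)^2,
\end{equation}
the output is again at distance about $r$ from $U$. The receiver therefore has only polynomially many candidates for $U$, and can try them all. Subtracting the right one leaves the signal-to-noise ratio $(P_0+1)/(1+1/P_0)=P_0$, as required. The state power never enters the calculation.

Several ingredients are borrowed. Moving part of the way toward a quantization point is the geometry of dirty paper coding \cite{Costa,ESZ}, which has been analyzed with spherical codebooks in \cite{CL,SG}. The idea of a random covering in which few balls overlap comes from Erd\H{o}s and Rogers \cite{ER}; we need only an averaged form, which we prove. From \cite{DLKS} we keep the layering of the helper's signal, the observation that $U$ need not be recovered uniquely, the time sharing among receivers, and the coupling of the noises in the converse. What we add is the analysis by short lists, together with a converse in which the correlation between the helper's input and the state does not appear. Beyond elementary probability, we use only Fano's inequality and basic properties of entropy, and these only in the converse.

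The same two lemmas handle the other models. For model II with a dedicated helper, a second use of the quantizer gives \cite[Theorem 4]{DLKS}. For model III, time sharing gives \cite[Theorems 6 and 7]{DLKS}.

Section \ref{sec:model} fixes the models and notation. Section \ref{sec:I}, with Appendices \ref{apx:list}--\ref{apx:outer}, is the complete proof of the main result. Sections \ref{sec:II} and \ref{sec:III} treat the other models, and Section \ref{sec:conclusion} concludes.

\section{Channel Model}\label{sec:model}

All signals are vectors in $\mathbb{R}^n$. The messages $W_0,\dots,W_K$ are uniform, with rates $R_0,\dots,R_K$. The states are $S_k\sim\mathcal{N}(0,Q_kI_n)$ and the noises are $N_k\sim\mathcal{N}(0,I_n)$. Messages, states and noises are mutually independent. For $k\geqslant1$, the input $X_k$ is a function of $W_k$. The helper's input $X_0$ is a function of $W_0$ and all the states. Every input must satisfy $\|X_k\|^2\leqslant nP_k$, where $P_k>0$.

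In model III, the outputs are
\begin{equation}\label{eq:model}
Y_0=X_0+N_0,\qquad Y_k=X_0+X_k+S_k+N_k,\quad k=1,\dots,K.
\end{equation}
Model I is the case $K=1$. Model II has $K=2$ and $S_2=0$. Receiver $k$ estimates $W_k$ from $Y_k$. The capacity region is the closure of the set of rate tuples at which the average probability that some receiver errs can be made to vanish as $n\to\infty$.

Our inner bounds hold for all state powers, and our outer bounds converge as the state powers grow. Capacity statements for $Q_k\to\infty$ refer to this limit. We write $C(x)=\frac12\log(1+x)$, with logarithms to base 2, and ``w.h.p.'' for ``with probability tending to one as $n\to\infty$.''

Let $\cB(p)=\{x\in\mathbb{R}^n:\|x\|^2\leqslant np\}$, so that
\begin{equation}\label{eq:volume}
\vol\cB(p)/\vol\cB(q)=(p/q)^{n/2}.
\end{equation}
A random vector $V$ \emph{has power} $v$ if $\|V\|^2/n\to v$ in probability. The noises have power 1 by the law of large numbers, and a uniform point of $\cB(p)$ has power $p$ by \eqref{eq:volume}. If two vectors are independent and one is spherically symmetric, then the squared cosine of their angle has mean $1/n$. Hence \emph{the power of their sum is the sum of their powers}. Every power below is computed by this rule.

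\begin{remark}\label{rem:random}
We use random codes. If the error probability averaged over the code vanishes, then it vanishes for some sequence of deterministic codes. It is also enough that the helper's input have power strictly below $P_0$. The helper can then send $0$ whenever its constraint would be violated, and w.h.p.\ this changes nothing.
\end{remark}

\section{Model I: $K=1$}\label{sec:I}

This section proves the main result. We give an inner bound and an outer bound, and then read off where they meet.

\subsection{Inner Bound}

A receiver that knows its codeword up to additive noise can decode it. Our first lemma says that it is just as good to have a few candidates for this noisy codeword. Call a random finite set $\cL\subset\mathbb{R}^n$ a \emph{short list for} $V$ if $V\in\cL$ w.h.p.\ and $\E|\cL|=O(n^2)$.

\begin{lemma}\label{lem:list}
Draw $\lceil 2^{nR}\rceil$ codewords independently and uniformly from $\cB(q)$, and let $X$ be the one sent. Let $Z$ be independent of $X$ and have power $\nu>0$. Suppose that the receiver has a short list for $X+Z$ that is independent of the unsent codewords. If $R<C(q/\nu)$, then it can decode correctly w.h.p.
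\end{lemma}
\begin{proof}
See Appendix \ref{apx:list}.
\end{proof}

For a list of size one, this is the usual sphere argument for the Gaussian channel (see, e.g., \cite{TV}). The second lemma supplies the list. By a \emph{quantizer} we mean a finite set $\cC\subset\mathbb{R}^n$ together with a map $A\mapsto U$ from $\mathbb{R}^n$ to itself, whose value is allowed to fall outside $\cC$.

\begin{lemma}\label{lem:quant}
For every $r>0$ and every distribution $\mu$ on $\mathbb{R}^n$, there is a random quantizer with the following properties. Let $\omega$ be any collection of random variables independent of the quantizer, let $A\sim\mu$ be a function of $\omega$, and let $U$ be the image of $A$. Then
\begin{enumerate}
\item[(a)] $A=U+rG$, where $G$ is uniform on $\cB(1)$ and independent of $\omega$;
\item[(b)] $\Pr\{U\notin\cC\}\leqslant 1/n+e^{-n}$;
\item[(c)] if $Y$ is a function of $(U,\omega)$, then $\E\,|\cC\cap(Y+\cB(r^2))|\leqslant n^2+n+1$.
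\end{enumerate}
In particular, if $Y-U$ has power less than $r^2$, then the set in (c) is a short list for $U$.
\end{lemma}
\begin{proof}
See Appendix \ref{apx:quant}.
\end{proof}

Because $\mu$ is arbitrary, the helper can regard its own codeword as part of the state. In the next statement, $p$ is the power spent on helping, $q$ is the power used by transmitter 1, and $t$ is the distance to $U$ that the helper leaves.

\begin{proposition}\label{prop:inner}
Let $0<p\leqslant P_0$, $0<q\leqslant P_1$ and $t\geqslant0$ satisfy
\begin{equation}\label{eq:cond}
q+1+t^2\leqslant(\sqrt p+t)^2.
\end{equation}
For every $Q_1$, the capacity region of model I contains the pair
\begin{equation}\label{eq:pair}
R_0=C(P_0)-C(p),\qquad R_1=C\Big(\frac{q}{1+t^2}\Big).
\end{equation}
\end{proposition}
\begin{proof}
The region is closed, so by lowering $q$ we may assume that \eqref{eq:cond} is strict. Fix $0<p'<P_0-p$. Encode $W_0$ and $W_1$ into $X_0'$ and $X_1$, using independent uniform codebooks in $\cB(p')$ and $\cB(q)$. (If $p=P_0$, there is no message $W_0$ and we put $X_0'=0$.)

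Apply Lemma \ref{lem:quant} with $r=\sqrt p+t$ and $A=S_1+X_0'$, where $\omega$ consists of the messages, codebooks, state and noises. The helper writes $A=U+rG$ and sends
\[
X_0=X_0'-\sqrt p\,G .
\]
This is admissible by Remark \ref{rem:random} if $p<P_0$, and because $G\in\cB(1)$ if $p=P_0$. The outputs satisfy
\begin{equation}\label{eq:outputs}
Y_0=X_0'+(N_0-\sqrt p\,G),\qquad Y_1-U=X_1+(N_1+tG),
\end{equation}
where $X_0',X_1,G,N_0,N_1$ are independent.

The vector $Y_1-U$ has power $q+1+t^2<r^2$, and $Y_1$ is a function of $(U,\omega)$ because $G=(A-U)/r$. So receiver 1 has a short list for $U$. Subtracting its points from $Y_1$ gives a short list for $X_1+(N_1+tG)$. Receiver 0 uses the list $\{Y_0\}$. Neither list involves an unsent codeword. By Lemma \ref{lem:list}, all rates $R_1<C(q/(1+t^2))$ and $R_0<C(p'/(1+p))$ are achievable. The latter bound tends to $C(P_0)-C(p)$ as $p'\to P_0-p$.
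\end{proof}

With $\beta=p/P_0$ and $\alpha=\sqrt p/(\sqrt p+t)$, this is the inner bound of \cite[Proposition 1]{DLKS} for high state power and $0<\alpha\leqslant1$. As with lattice schemes, the rates do not depend on the distribution of the state vector.

\subsection{Outer Bound}

If the two noises are equal, then $Y_1=(X_0+N_0)+(X_1+S_1)$. Both messages can then be decoded from two Gaussian links, in the second of which the state acts as noise. Adding the capacities of these links gives the sum-rate bound.

\begin{proposition}\label{prop:outer}
For every $Q_1>0$, each pair in the capacity region of model I satisfies
\[
R_1\leqslant C(P_1),\qquad R_0+R_1\leqslant C(P_0)+C(P_1/Q_1).
\]
\end{proposition}
\begin{proof}
See Appendix \ref{apx:outer}.
\end{proof}

\subsection{Capacity Region}

Two choices of $(p,q,t)$ now give all of \cite[Theorems 1--3]{DLKS}. We keep the names that the corner points have there.

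\begin{theorem}\label{th:main}
Consider model I as $Q_1\to\infty$. The point $\mathrm{A}=(C(P_0),0)$ always lies on the boundary of the capacity region, and the following hold.
\begin{enumerate}
\item[(a)] If $P_1\geqslant P_0+1$, the capacity region is the set of nonnegative pairs with
\[
R_0+R_1\leqslant C(P_0).
\]
\item[(b)] If $1\leqslant P_1<P_0+1$, the boundary contains the segment from $\mathrm{A}$ to
\[
\mathrm{B}=\Big(\tfrac12\log\tfrac{P_0+1}{P_1},\ \tfrac12\log P_1\Big).
\]
\item[(c)] If $P_1\leqslant P_0-1$, the boundary contains the segment from
\[
\mathrm{D}=\Big(\tfrac12\log\tfrac{P_0+1}{P_1+2},\ C(P_1)\Big)\quad\text{to}\quad \mathrm{E}=(0,C(P_1)).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In the limit, Proposition \ref{prop:outer} reads $R_1\leqslant C(P_1)$ and $R_0+R_1\leqslant C(P_0)$. Each claimed boundary point meets one of these bounds, so only achievability remains. Lemma \ref{lem:list} with the list $\{Y_0\}$ gives $\mathrm{A}$.

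For $0<p\leqslant\min\{P_0,P_1-1\}$, take $q=p+1$ and $t=1/\sqrt p$. Then \eqref{eq:cond} holds with equality, as in \eqref{eq:identity}, and \eqref{eq:pair} becomes $(C(P_0)-C(p),\,C(p))$. Since rates can always be lowered, this proves (a) and (b). For (c), the choice $p=P_1+1$, $q=P_1$, $t=0$ gives $\mathrm{D}$, and lowering $R_0$ gives the segment.
\end{proof}

The proof also shows how quickly the limit is reached. In case (a), the triangle is achievable for every $Q_1$, and the sum rate can exceed $C(P_0)$ by at most $C(P_1/Q_1)$.

\section{Model II: $K=2$}\label{sec:II}

In this section the helper has no message. Receiver 2 sees no state, but it does hear the signal that the helper sends for receiver 1. We begin with the outer bound.

\begin{proposition}\label{prop:outerII}
For every $Q_1>0$, each pair in the capacity region of model II with a dedicated helper satisfies
\begin{gather*}
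R_1\leqslant\min\{C(P_1),\,C(P_0)+C(P_1/Q_1)\},\qquad R_2\leqslant C(P_2),\\
R_1+R_2\leqslant C(P_0+P_2)+C(P_1/Q_1).
\end{gather*}
\end{proposition}
\begin{proof}
See Appendix \ref{apx:outerII}.
\end{proof}

Receiver 2 may treat the helper's signal as noise. Alternatively, following the two layers of \cite{DLKS}, the helper may quantize that signal once more, so that receiver 2 can form a short list for it. For the second option, put
\begin{gather*}
a=\frac{P_0^2}{P_0+P_2+1},\qquad b=P_0-a,\qquad \tau=\max\Big\{0,\frac{1+P_0+P_1-2a}{2\sqrt a}\Big\},\\
R^*=C\Big(\frac{P_1}{1+b+\tau^2}\Big)=
\begin{cases}
C\Big(\dfrac{4aP_1}{(1+P_0+P_1)^2-4aP_1}\Big), & 1+P_0+P_1\geqslant 2a,\\[9pt]
C\Big(\dfrac{P_1}{1+b}\Big), & \text{otherwise.}
\end{cases}
\end{gather*}

\begin{proposition}\label{prop:innerII}
For every $Q_1$, the capacity region of model II with a dedicated helper contains
\begin{enumerate}
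\item[(a)] the pair $\big(C(\frac{q}{1+t^2}),\,C(\frac{P_2}{1+p})\big)$, for all $p,q,t$ as in Proposition \ref{prop:inner};
\item[(b)] the pair $(R^*,C(P_2))$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), use the scheme of Proposition \ref{prop:inner} with $X_0'=0$. Then $Y_2=X_2+(N_2-\sqrt p\,G)$, and Lemma \ref{lem:list} applies with the list $\{Y_2\}$.

For (b), draw codebook $k$ uniformly from $\cB(q_k)$, where $q_k<P_k$. Take two independent quantizers from Lemma \ref{lem:quant}. The first has radius $r=\sqrt a+\tau$ and is designed for the law of $S_1$. The second has radius $\sqrt b$ and is designed for the uniform law on $\cB(a)$. When applying the lemma to either one, we include the other in $\omega$. The helper computes
\[
S_1=U+rG,\qquad -\sqrt a\,G=V+\sqrt b\,G',
\]
and sends $X_0=V$. By Lemma \ref{lem:quant}(a), the vectors $G,G',X_1,X_2,N_1,N_2$ are independent. Thus $V$ has power $a+b=P_0$, and
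\[
Y_1-U=X_1+(N_1+\tau G-\sqrt b\,G'),\qquad Y_2-V=X_2+N_2 .
\]
By the choice of $\tau$, the vector $Y_1-U$ has power $q_1+1+\tau^2+b<r^2$. With $c=P_0/(P_0+P_2+1)$, the vector $cY_2-V$ has power
\[
c^2(q_2+1)+(1-c)^2P_0<c^2(P_2+1)+(1-c)^2P_0=b.
\]
So receivers 1 and 2 have short lists for $U$ and $V$, and hence for $Y_1-U$ and $Y_2-V$. Lemma \ref{lem:list} gives the stated rates as $q_k\to P_k$. To meet the helper's constraint, run the scheme with a slightly smaller $P_0$, and use Remark \ref{rem:random} and the continuity of $R^*$ in $P_0$.
\end{proof}

These bounds give \cite[Theorem 4 and Corollary 3]{DLKS}.

\begin{theorem}\label{th:II}
Consider model II with a dedicated helper as $Q_1\to\infty$. The boundary of the capacity region contains
\begin{enumerate}
\item[(a)] the segment from $(0,C(P_2))$ to $(R^*,C(P_2))$;
\item[(b)] the segment from $(C(P_0),0)$ to $\big(C(P_0),C(\frac{P_2}{P_0+1})\big)$, if $P_1\geqslant P_0+1$;
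\item[(c)] the segment from $(C(P_1),0)$ to $\big(C(P_1),C(\frac{P_2}{P_1+2})\big)$, if $P_1\leqslant P_0-1$.
\end{enumerate}
In case (b), the sum capacity is $C(P_0+P_2)$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:innerII}(b) achieves the first segment. Proposition \ref{prop:innerII}(a) achieves the other two, with $(p,q,t)=(P_0,P_0+1,1/\sqrt{P_0})$ and $(P_1+1,P_1,0)$. In the limit, each segment meets an individual bound of Proposition \ref{prop:outerII}, and the second endpoint in (b) also meets the sum bound.
\end{proof}

\begin{remark}
An extension in which the helper has a message is stated without proof in \cite[Theorem 5]{DLKS}, and we do not claim it. Its last case needs a correction. For $(P_0,P_1,P_2,P_{00})=(8,1,6,6)$ in the notation used there, its point $C$ has sum rate $\frac12\log18$, while the outer bound given there is $\frac12\log15$.
\end{remark}

\section{Model III: General $K$}\label{sec:III}

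With $K$ independent states, the converse acquires one Gaussian link for each state.

\begin{proposition}\label{prop:outerIII}
For all $Q_1,\dots,Q_K>0$, each tuple in the capacity region of model III satisfies $R_k\leqslant C(P_k)$ for $k\geqslant1$, and
\[
\sum_{k=0}^KR_k\leqslant C(P_0)+\sum_{k=1}^KC(P_k/Q_k).
\]
\end{proposition}
\begin{proof}
See Appendix \ref{apx:outer}.
\end{proof}

In the limit, the sum bound is attained by helping one receiver at a time. This gives \cite[Theorems 6 and 7 and Corollary 4]{DLKS}.

\begin{theorem}\label{th:III}
Consider model III as $Q_1,\dots,Q_K\to\infty$. Let $\gamma_1,\dots,\gamma_K\geqslant0$ sum to one, and let $0\leqslant p_k\leqslant P_0$ satisfy $\gamma_k(p_k+1)\leqslant P_k$ whenever $p_k>0$. The sum capacity is $C(P_0)$, and it is attained at
\[
R_0=C(P_0)-\sum_{k=1}^K\gamma_kC(p_k),\qquad R_k=\gamma_kC(p_k),\quad k=1,\dots,K.
\]
If $\sum_{k\geqslant1}P_k\geqslant P_0+1$, it is attained with $R_0=0$. If $P_k\geqslant P_0+1$ for all $k\geqslant1$, the capacity region is the simplex $\sum_{k\geqslant0}R_k\leqslant C(P_0)$.
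\end{theorem}
\begin{proof}
Divide the block into slots of relative lengths $\gamma_k$. Transmitter $k\geqslant 1$ is silent outside slot $k$, so if $\gamma_k,p_k>0$ it can use power $p_k+1$ inside that slot. There the pair $(C(P_0)-C(p_k),C(p_k))$ is achievable by the proof of Theorem \ref{th:main}; for $p_k=0$ it is the point $\mathrm{A}$. Adding over the slots gives the stated tuple, and Proposition \ref{prop:outerIII} is the converse.

For the last two claims, take every $p_k=P_0$. Weights $\gamma_k\leqslant P_k/(P_0+1)$ summing to one exist when $\sum_{k\geqslant1}P_k\geqslant P_0+1$. If each $P_k\geqslant P_0+1$, any one weight may equal one. Together with the choice $p_1=\dots=p_K=0$, this gives all nonzero vertices of the simplex, and time sharing gives the rest.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the main capacity results of \cite{DLKS} from two facts about uniformly random points. A ball that holds $n$ points on average is rarely empty, and a list of polynomial size costs no rate. The threshold $P_1=P_0+1$ is the power at which the codeword and the noise carry the output back to the distance from $U$ at which the state began. The parts of the boundary that are left undetermined in \cite{DLKS} are not settled by this argument.

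\vspace{8mm}
\appendix
\noindent{\Large\bf Appendix}

\section{Proof of Lemma \ref{lem:list}}\label{apx:list}

Let $c=q/(q+\nu)$. The vector $X-c(X+Z)$ has power $(1-c)^2q+c^2\nu=q\nu/(q+\nu)$. Since $R<C(q/\nu)$, we can choose $d>q\nu/(q+\nu)$ with $R<\frac12\log(q/d)$. Given its list $\cL$, the receiver looks for a unique codeword in $c\cL+\cB(d)$. The sent codeword lies in this set w.h.p. By independence and \eqref{eq:volume}, the probability that some unsent codeword lies in it is at most
\[
2^{nR}\;\E|\cL|\;(d/q)^{n/2},
\]
which tends to zero. \qed

\section{Proof of Lemma \ref{lem:quant}}\label{apx:quant}

\emph{Construction.} Write $\cB=\cB(r^2)$. Choose a ball $\Omega\supset\cB$ so large that $A+\cB\subset\Omega$ with probability at least $1-1/n$, and so that $J=n\vol\Omega/\vol\cB$ is an integer. Draw $U_1,\dots,U_J$ uniformly from $\Omega$ and $G_0$ uniformly from $\cB(1)$, all independently, and let $\cC=\{U_1,\dots,U_J\}$. Each of these $J$ points falls in a given translate of $\cB$ with probability at most $n/J$, with equality for translates inside $\Omega$.

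If the ball $A+\cB$ lies in $\Omega$ and contains a point of $\cC$, let $U$ be the first such point. Otherwise let $U$ be $U_0:=A-rG_0$.

\emph{Parts (a) and (b).} Given $\omega$, the point $U$ is uniform on $A+\cB$ in either case, which proves (a). The second case has probability at most $1/n+(1-n/J)^J\leqslant1/n+e^{-n}$, which proves (b).

\emph{Part (c).} Write $Y=f(U,\omega)$. The selection of $U$ depends on all of $\cC$, so we sum over every point that could have been selected:
\[
|\cC\cap(Y+\cB)|\leqslant 1+\sum_{i=0}^J\mathbf{1}\{U_i\in A+\cB\}\sum_{\substack{1\leqslant j\leqslant J\\ j\neq i}}\mathbf{1}\{U_j\in f(U_i,\omega)+\cB\}.
\]
In each term, $U_j$ is independent of $(U_i,\omega)$. Hence the inner sum has conditional mean at most $n$ given $(U_i,\omega)$. Also $\sum_{i=0}^J\Pr\{U_i\in A+\cB\}\leqslant1+n$. The expectation is therefore at most $1+n(n+1)$. \qed

\section{Proof of Propositions \ref{prop:outer} and \ref{prop:outerIII}}\label{apx:outer}

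We treat general $K$, and consider codes with vanishing error probability. For $k\geqslant1$, the vector $X_0+S_k$ is independent of $(W_k,N_k)$. So Fano's inequality and data processing give $nR_k\leqslant I(W_k;X_k+N_k)+o(n)\leqslant nC(P_k)+o(n)$.

For the sum rate, replace all noises by a single noise $N$. Each receiver's error probability is unchanged. Put $T_k=X_k+S_k$, $T=(T_1,\dots,T_K)$ and $W=(W_0,\dots,W_K)$. Since $Y_k=Y_0+T_k$, all messages can be decoded from $(Y_0,T)$. By Fano's inequality,
\begin{align}
n\sum_{k=0}^KR_k-o(n)&\leqslant I(W;Y_0,T)=h(Y_0,T)-h(T|W)-h(Y_0|W,T)\nonumber\\
&\leqslant \big[h(Y_0)-h(N)\big]+\sum_{k=1}^K\big[h(T_k)-h(S_k)\big].\label{eq:converse}
\end{align}
Here we used that $W$ determines $X_1,\dots,X_K$, and that $(W,T)$ determines the states and hence $X_0$. The vectors $Y_0$ and $T_k$ are sums of independent terms, with total variances at most $n(P_0+1)$ and $n(P_k+Q_k)$. The white Gaussian law maximizes entropy for a given total variance, so the brackets are at most $nC(P_0)$ and $nC(P_k/Q_k)$. \qed

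\section{Proof of Proposition \ref{prop:outerII}}\label{apx:outerII}

The bounds on $R_1$ follow from Proposition \ref{prop:outer} by ignoring the second pair. The bound on $R_2$ follows as in the first paragraph of Appendix \ref{apx:outer}.

For the sum rate, set $N_1=N_2=N$ and $T=X_1+S_1$. From $(Y_2,T)$ one can decode $W_2$, form $Y_1=Y_2-X_2+T$, and decode $W_1$. Thus \eqref{eq:converse} bounds $n(R_1+R_2)-o(n)$, with $Y_2$ in place of $Y_0$ and with one state. Since $X_0,X_2,N$ are independent, $Y_2$ has total variance at most $n(P_0+P_2+1)$, and the claim follows. \qed

\end{document}
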